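\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}_R}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Gnan}{\mathcal{G}(N;\alpha,\nu)}
\newcommand{\Pnan}{\mathcal{P}(N;\alpha,\nu)}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Exact distances in a geometric model for complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
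We consider the hyperbolic random graph of Krioukov et al.\ on $N$ vertices, in the range where its degrees follow a power law with exponent between 2 and 3. The distance between two typical vertices is known to be doubly logarithmic in $N$. Here we describe the distance between \emph{every} two vertices \emph{exactly}. We show that, with probability tending to one, each vertex can be given an address of $(\log N)^{1+o(1)}$ bits so that the distance between any two vertices is a fixed function of their addresses. The exponent 1 is optimal, and greedy routing with these addresses always follows a shortest path. We also show that shortest paths can be found without knowing the geometry: once the adjacency lists are sorted by degree, a shortest path between any two vertices can be computed in polylogarithmic time. In the Chung--Lu model, which has the same typical distances to first order, addresses must have polynomial length.
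\end{abstract}

\section{Introduction}

Milgram's letter-forwarding experiment~\cite{Milgram} suggested that two strangers are usually linked by a short chain of acquaintances. As Kleinberg~\cite{Kleinberg} stressed, it also suggested something less expected: the participants could \emph{find} such chains, although each of them knew only their own acquaintances and a brief description of the target.

The first of these phenomena is well understood. Many random graphs with a power law degree distribution of exponent between 2 and 3 are \emph{ultra-small}, that is, their typical distances have order $\log\log N$, where $N$ is the number of vertices. The standard example is the model of Chung and Lu~\cite{ChungLu}.

The second phenomenon is also an engineering problem. One would like to give each node of a network a short address from which a best route to it can be read off. Sparsity is not enough for this. Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR} showed that addresses which determine all distances may need $\Omega(\sqrt N)$ bits in graphs of bounded degree, and $\Omega(\log^2 N)$ bits even in trees.

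Krioukov et al.~\cite{Krioukov} proposed that complex networks are easy to navigate because they have a hidden hyperbolic geometry. Their simulations, and the map of the Internet built by Bogu\~n\'a, Papadopoulos and Krioukov~\cite{BPK}, indicate that routing by hyperbolic coordinates usually succeeds and finds paths that are close to shortest. In this paper we prove that their model can be navigated perfectly, using addresses that are barely longer than the names of the vertices.

\subsection{The hyperbolic model}

Fix $\alpha,\nu>0$ and define $R$ by $N=\nu e^{R/2}$. Let $\D$ be a disk of radius $R$ in the hyperbolic plane of curvature $-1$, with polar coordinates $(r,\theta)$ about its centre. Choose $N$ independent points of $\D$, with $\theta$ uniform and with $r$ independent of $\theta$ and of density
\[
\rho(r)=\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1},\qquad 0\le r\le R .
\]
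These points are the vertices of $G=\Gnan$, and two of them are adjacent when their hyperbolic distance is at most $R$. We write $d_G$ for the graph distance, which is infinite between different components. \emph{Throughout the paper $1/2<\alpha<1$, and $\nu>0$ is arbitrary.}

\subsubsection*{Notation}
An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to 1 as $N\to\infty$. We set
\[
\beta=2\alpha-1\in(0,1),\qquad \ell=\log N,\qquad Q=e^{R/2}=N/\nu .
\]
The letters $c,C$ denote positive constants that may change from line to line. These, the numbered constants $C_i$, and the constants in $O(\cdot)$ depend only on $\alpha$ and $\nu$. We always assume that $N$ is large enough.

\subsubsection{Known results on distances in $\Gnan$}

The graph $\Gnan$ has bounded average degree, clustering, and a power law degree distribution with exponent $2\alpha+1$~\cite{GPP}. It has a giant component~\cite{BFM,FM}. Abdullah, Bode and Fountoulakis~\cite{ABF} proved that two random vertices of this component are a.a.s.\ at distance
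\[
(2+o(1))\,\frac{\log\log N}{\log(1/\beta)},
\]
just as in the Chung--Lu model. Their short paths are \emph{exploding}: the degrees along them grow doubly exponentially until the centre of the disk is reached. M\"uller and Staps~\cite{MS} showed that every component has diameter $O(\log N)$.

The known routing schemes are approximate. Bringmann et al.~\cite{BKLMM} showed that, for a random pair of vertices, greedy routing by hyperbolic distance succeeds with probability bounded away from zero, and then finds a path of length $1+o(1)$ times the optimum. They also showed that backtracking removes the failures. Bl\"asius, Friedrich, Katzmann and Stephan~\cite{BFKS} gave a greedy scheme that works for all pairs, with $O(\log^4N)$ bits per vertex and paths at most three times too long. Hyperbolic disk graphs of this kind have separators covered by $O(\log N)$ cliques~\cite{BHKWW}. Storing distances to such cliques, as in~\cite{ABT}, determines distances up to an additive constant. It does not determine them exactly, because the cliques are polynomially large and a shortest path may enter and leave one at the same vertex or at different ones.

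The known bounds for computing a shortest path exactly are polynomial. Bl\"asius et al.~\cite{BFF} bounded the time of bidirectional breadth-first search by $N^{\max\{2-1/\alpha,\,1/(2\alpha)\}+o(1)}$. For random pairs in related models, Cerf et al.~\cite{Cerf} obtained $N^{1/2+o(1)}$, and noted that adjacency queries give $N^{\beta+o(1)}$. See also Mao~\cite{Mao} for a recent approximation algorithm for power law graphs.

\subsection{Results}

Our first theorem reduces all distances in $\Gnan$ to the distances from each vertex to a few \emph{landmarks}. The minimum of the empty set is taken to be $\infty$.

\begin{theorem}\label{thm:landmarks}
A.a.s.\ one can assign to each vertex $u$ of $G=\Gnan$ a set $\Lm(u)$ of $O(\log N\,(\log\log N)^2)$ vertices such that, for all distinct vertices $u$ and $v$,
\[
d_G(u,v)=\min\{\,d_G(u,p)+1+d_G(q,v)\ :\ p\in\Lm(u),\ q\in\Lm(v),\ pq\in E(G)\,\}.
\]
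\end{theorem}

The next theorem is our main result. It compresses the landmarks into an address.

\begin{theorem}\label{thm:addresses}
There is a function $f_N$ of two binary strings, depending only on $N$, $\alpha$ and $\nu$, with the following property. A.a.s.\ one can assign to each vertex $u$ of $G=\Gnan$ a string $\ad(u)$ of $O(\log N\,(\log\log N)^3)$ bits such that
\[
d_G(u,v)=f_N\big(\ad(u),\ad(v)\big)\qquad\text{for all vertices $u$ and $v$.}
\]
\end{theorem}

Distinct vertices need distinct addresses, so the length is optimal up to the factor $(\log\log N)^3$. We do not know whether this factor can be removed.

Suppose, as usual in greedy routing, that each vertex knows the addresses of its neighbours. A message for $v$ is passed to a neighbour $y$ that minimises $f_N(\ad(y),\ad(v))$. Theorem~\ref{thm:addresses} implies that a.a.s.\ \emph{every message between two vertices of the same component is delivered along a shortest path}. Compared with~\cite{BFKS}, the factor 3 in the path length becomes 1, and $\log^4N$ bits become $(\log N)^{1+o(1)}$ bits.

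The addresses are built from the hyperbolic coordinates. Our third result needs only the graph. Given $K$, call $z$ a \emph{preferred} neighbour of $y$ if it is one of the $K$ neighbours of $y$ of highest degree, with ties broken arbitrarily. If $y$ has at most $K$ neighbours, then all of them are preferred. A path is \emph{preferred} if each of its vertices after the first is a preferred neighbour of the previous one.

\begin{theorem}\label{thm:search}
There are constants $\kappa,\kappa'$, depending only on $\alpha$, such that for $K=\lceil\log^{\kappa}N\rceil$ the following hold a.a.s.\ in $\Gnan$.
\begin{enumerate}[(i)]
\item Any two distinct vertices $u,v$ of the same component are joined by a shortest path that consists of a preferred path from $u$, one edge, and the reverse of a preferred path from $v$.
\item From any vertex, at most $\log^{\kappa'}N$ vertices can be reached by preferred paths of length at most $\log^2N$.
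\end{enumerate}
Consequently, after the adjacency lists have been sorted by degree, which takes linear time, one can find a shortest path between any two given vertices, or decide that there is none, in time $(\log N)^{O(1)}$.
\end{theorem}

Passing a message to well-connected acquaintances is an old heuristic~\cite{Adamic}. Theorem~\ref{thm:search} says that in this model a two-sided version of it is exact for all pairs. We have not tried to optimise $\kappa$ and $\kappa'$.

Typical distances do not distinguish $\Gnan$ from the Chung--Lu model to first order, but exact distances do. Let $\mathrm{CL}(N;\alpha)$ be the graph on $\{1,\dots,N\}$ in which $i$ and $j$ are joined independently with probability $\min\{1,w_iw_j/\sum_kw_k\}$, where $w_i=(N/i)^{1/(2\alpha)}$. A standard counting argument gives the following.

\begin{proposition}\label{prop:CL}
There is $c>0$ such that, for any sequence of functions $f_N$, a.a.s.\ there is no assignment of strings of at most $cN^{1-\alpha}$ bits to the vertices of $\mathrm{CL}(N;\alpha)$ from which $f_N$ computes all distances.
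\end{proposition}

Section~\ref{sec:prelim} collects preliminary estimates. Theorem~\ref{thm:landmarks} is proved in Sections~\ref{sec:formula} and~\ref{sec:count}, and the remaining results in Sections~\ref{sec:addresses}--\ref{sec:CL}.

The main idea is to grow balls around $u$ and $v$, always advancing the one that has come less close to the centre of the disk. We show, deterministically, that when the two balls first touch, they touch along their \emph{fronts}. These are the vertices that no other vertex of the ball beats both in closeness to the centre and in angular progress. A vertex can lie on a front only if a region next to it is empty, and so fronts are small.

Several ingredients have precedents. Following the extreme vertices of a growing ball is the idea behind the exploration processes of~\cite{BFM,ABF,FM}, and behind the distance labels of Gavoille and Paul~\cite{GP} for interval graphs. The growth estimate in Lemma~\ref{lem:late} is that of the exploding paths of~\cite{ABF}. The formula in Theorem~\ref{thm:landmarks} is a variant of the 2-hop labels of Cohen et al.~\cite{CHKZ}, with an edge in place of a common vertex.

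\section{Preliminary results}\label{sec:prelim}

\subsection{Poissonisation}

Let $\Pnan$ be defined like $\Gnan$, but on a Poisson process with intensity $\mu$ given by $d\mu=\frac{N}{2\pi}\rho(r)\,dr\,d\theta$. This process has exactly $N$ points with probability at least $cN^{-1/2}$, and conditionally on that event it yields $\Gnan$. So a property that fails in $\Pnan$ with probability $O(1/N)$ holds a.a.s.\ in $\Gnan$. We use this transfer without further comment.

\begin{lemma}\label{lem:poisson}
Let $\mathcal F$ be a deterministic finite family of measurable subsets of $\D$, and let $M=\log|\mathcal F|+4\ell$. With probability at least $1-3N^{-4}$, the number of vertices of $\Pnan$ in each $S\in\mathcal F$ is
\begin{enumerate}[(i)]
\item at most $e^2\mu(S)+M$;
\item at most $M/\log(1/\mu(S))$, if $\mu(S)<1$;
\item at least $\mu(S)/2$, if $\mu(S)\ge 8M$.
\end{enumerate}
\end{lemma}

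\begin{proof}
A Poisson variable $X$ with mean $m$ satisfies $\P(X\ge j)\le m^j/j!$. This is at most $m^j$, and it is at most $e^{-j}$ when $j\ge e^2m$. Also $\P(X\le m/2)\le e^{-m/8}$. Take a union bound over $\mathcal F$.
\end{proof}

\subsection{Geometric properties of $\D$}

Let $L=\pi Q$ and $\T=\mathbb R/L\mathbb Z$. We describe the point $p=(r,\theta)$ by its \emph{position} and its \emph{weight},
\[
x_p=Q\theta/2\in\T,\qquad w_p=e^{(R-r)/2}\ge1 .
\]
We write $\|\cdot\|$ for the distance on $\T$, and abbreviate $\|x_p-x_q\|$ to $\|p-q\|$. Two points of weight at least $\sqrt Q$ are within hyperbolic distance $R$, by the triangle inequality. Let $\Gamma\subset\T$ be a fixed set of $\lceil L\rceil$ equally spaced points.

Fix $\gamma\in(1/(2\alpha),1)$, and let $W$ be the least power of 2 with $W\ge Q^\gamma$. We work in the strip $\mathcal S=\T\times[1,W)$. On this strip, uniformly,
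\begin{equation}\label{eq:density}
d\mu=(1+o(1))\,\frac{2\alpha\nu}{\pi}\,w^{-2-\beta}\,dw\,dx .
\end{equation}
A \emph{box} is the product of an arc of $\T$ and an interval of weights.

Since we want exact distances, we need an exact description of the edges.

\begin{lemma}\label{lem:phi}
There is a symmetric function $\phi$ on $[1,W]^2$ such that $p,q\in\mathcal S$ are within hyperbolic distance $R$ if and only if $\|p-q\|\le\phi(w_p,w_q)$. It satisfies
\begin{align}
&ab/2\le\phi(a,b)\le2ab, \label{eq:phi1}\\
&\phi(a',b)-\phi(a,b)\ge (a'-a)b/2 &&\text{if } a'\ge a, \label{eq:phi2}\\
&\phi(a',b')\ge\phi(a,b)-C\sqrt\delta\,ab &&\text{if } a'\ge(1-\delta)a,\ b'\ge(1-\delta)b,\ 0<\delta<1. \label{eq:phi3}
\end{align}
\end{lemma}

\begin{proof}
Consider points with radii $r,r'$, weights $a,b$ and relative angle $\theta\in[0,\pi]$. Their hyperbolic distance $d$ satisfies $\cosh d=\cosh(r-r')+2\sinh r\sinh r'\sin^2(\theta/2)$. Hence $d\le R$ if and only if $\sin(\theta/2)\le\psi(a,b)$, where
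\[
\psi(a,b)^2=\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'}
=\Big(\frac{ab}{Q}\Big)^2\,
\frac{\big(1-\frac{a^2}{Q^2b^2}\big)\big(1-\frac{b^2}{Q^2a^2}\big)}
{\big(1-\frac{a^4}{Q^4}\big)\big(1-\frac{b^4}{Q^4}\big)} .
\]
As $W=o(Q)$, we have $\psi=(1+o(1))ab/Q$ and $\partial\psi/\partial a=(1+o(1))b/Q$, uniformly on $[1,W]^2$.

Put $g(y)=\arcsin y$ for $y\le1$ and $g(y)=\pi y/2$ for $y\ge1$, and let $\phi=Q\,g(\psi)$. If $\psi\ge1$, then $\phi\ge L/2$, so the criterion in the lemma is correct in both ranges. For $0\le y'\le y$ we have
\[
y\le g(y)\le\pi y/2,\qquad y-y'\le g(y)-g(y')\le C\sqrt{y(y-y')} .
\]
These inequalities and the estimates on $\psi$ give \eqref{eq:phi1}--\eqref{eq:phi3}.
\end{proof}

For $x\in\T$ and $K,A,h\ge1$, define
\begin{align*}
Z(x,K)&=\{z\in\mathcal S:\ \|x_z-x\|\le Kw_z^{1+\beta}\},\\
T(x,A,h)&=\{z\in\mathcal S:\ w_z\ge h,\ \|x_z-x\|\le Aw_z\}.
\end{align*}
By \eqref{eq:density}, for $2\le H\le W$,
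\begin{equation}\label{eq:measures}
\mu\big(Z(x,K)\cap\{w<H\}\big)=O(K\log H),\qquad
\mu\big(T(x,A,h)\big)=O\big(\min\{Ah^{-\beta},Lh^{-1-\beta}\}\big).
\end{equation}
The last minimum equals $K$ when $h$ is equal to
\begin{equation}\label{eq:h}
h(A,K):=\min\big\{(A/K)^{1/\beta},\ (L/K)^{1/(1+\beta)}\big\}.
\end{equation}
Thus a vertex of weight $A$ has about $K$ neighbours of weight at least $h(A,K)$. Note that $h(A,K)=o(W)$.

\subsection{Properties of $\Gnan$}

We use one result from the literature.

\begin{theorem}[M\"uller and Staps~\cite{MS}]\label{thm:MS}
For $1/2<\alpha<1$ and $\nu>0$ there is $C_0$ such that a.a.s.\ every component of $\Gnan$ has diameter at most $D:=\lceil C_0\log N\rceil$.
\end{theorem}

\begin{lemma}\label{lem:typical}
There is $C_1$ such that a.a.s.\ $\Gnan$ has the following properties, for all values of the parameters involved.
\begin{enumerate}[(a)]
\item All vertices lie in $\mathcal S$, and they have distinct positions and distinct weights.
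\item Every box $I\times[h,2h)\subset\mathcal S$ with $|I|h^{-1-\beta}\ge C_1\ell$ contains at least $c|I|h^{-1-\beta}$ vertices.
\item $Z(x,K)$ contains $O(K\ell)$ vertices, and $T(x,A,h)$ contains $O(\ell+\min\{Ah^{-\beta},Lh^{-1-\beta}\})$ vertices.
\item If $1/N\le m\le1/4$, then every box in $\mathcal S$ of measure at most $m$ contains $O(\ell/\log(1/m))$ vertices.
\item Every vertex $y$ has degree $O(w_y+\ell)$. If $w_y\ge2C_1\ell$, then its degree is at least $cw_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of vertices of weight at least $W$ is $O(NW^{-2\alpha})=o(1)$, which gives (a).

For (b)--(d) we may assume that $K,A\le L$. Round the parameters to multiples of $N^{-3}$, shrinking the set slightly in (b) and enlarging it slightly in (c) and (d). This changes the bounds on the measures by at most constant factors; in (d) the rounded box has measure at most $2m$. It leaves $N^{O(1)}$ sets, and we apply Lemma~\ref{lem:poisson} with \eqref{eq:density} and \eqref{eq:measures}.

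By \eqref{eq:phi1}, the neighbours of $y$ lie in $T(x_y,2w_y,1)$, and they include all other vertices of $[x_y,x_y+w_y/2]\times[1,2)$. So (e) follows from (b) and (c).
\end{proof}

From now on we assume that $G$ satisfies the conclusions of Theorem~\ref{thm:MS} and Lemma~\ref{lem:typical}.

\section{Proof of Theorem~\ref{thm:landmarks}: the distance formula}\label{sec:formula}

It is convenient to unroll the circle. Let $\Gt$ be the graph whose vertices are all the lifts to $\mathbb R\times[1,W)$ of the vertices of $G$, with distinct $p$ and $q$ adjacent when $|x_p-x_q|\le\phi(w_p,w_q)$. Its vertices have finite degrees and distinct positions, so we may speak of left and right. We write $d$ for its graph distance.

Every path of $G$ lifts to $\Gt$, starting from any lift of its first vertex. Every path of $\Gt$ projects to a walk in $G$ that is no longer. Hence balls project onto balls, and any two vertices $u,v$ of one component of $G$ have lifts at distance exactly $d_G(u,v)$.

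The following observation, a form of which appears in~\cite{ABF,FM}, holds because $\phi$ is increasing.

\begin{fact}\label{fact:between}
Let $zz'$ be an edge of $\Gt$, and let $y$ be a vertex whose position is strictly between those of $z$ and $z'$. If $w_y\ge w_{z'}$, then $y$ is adjacent to $z$.
\end{fact}

Let $P$ be a finite set of vertices of $\Gt$. Its \emph{span} is the smallest interval that contains its positions. Its \emph{right front} consists of those $p\in P$ that are strictly heavier than every vertex of $P$ to the right of $p$. The \emph{left front} is defined symmetrically, and the \emph{front} is the union of the two. The front contains the leftmost vertex of $P$, the rightmost one, and a heaviest one.

\begin{fact}\label{fact:outside}
If a vertex $q$ lies outside the span of $P$ and has a neighbour in $P$, then it has a neighbour on the front of $P$.
\end{fact}

\begin{proof}
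Say that $q$ lies to the right of $P$ and is adjacent to $p\in P$. The rightmost vertex of $P$ of weight at least $w_p$ is on the right front. It either equals $p$ or is adjacent to $q$ by Fact~\ref{fact:between}.
\end{proof}

For a vertex $u$ of $\Gt$, let $B_k(u)$ be the set of vertices within distance $k$ of $u$, and let $A_k(u)$ be the largest weight in $B_k(u)$. Set $A_{-1}(u)=0$.

\begin{definition}
A \emph{landmark of $u$ of order $k$} is a vertex on the front of $B_k(u)$ whose distance from $u$ is exactly $k$.
\end{definition}

The next lemma is the key to all our results. It involves no probability.

\begin{lemma}\label{lem:meet}
Let $u\ne v$ be vertices of $\Gt$ at finite distance. There are $k,k'\ge0$ with $k+k'+1=d(u,v)$ such that
\begin{equation}\label{eq:balance}
A_{k-1}(u)\le A_{k'}(v),\qquad A_{k'-1}(v)\le A_k(u),
\end{equation}
and some landmark of $u$ of order $k$ is adjacent to some landmark of $v$ of order $k'$.
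\end{lemma}

\begin{proof}
Start with $k=k'=0$. Repeatedly increase $k$ by one if $A_k(u)\le A_{k'}(v)$, and increase $k'$ by one otherwise. Each step preserves \eqref{eq:balance}. Stop when $k+k'+1=d(u,v)$.

Put $P=B_k(u)$ and $P'=B_{k'}(v)$, and let $I$ and $I'$ be their spans. The sets $P$ and $P'$ are disjoint, and at least one edge joins them. The ends of any such edge are at distance exactly $k$ from $u$ and exactly $k'$ from $v$. So it suffices to find an edge between the two fronts. If $I\cap I'=\emptyset$, two applications of Fact~\ref{fact:outside} provide one.

Suppose that $I\cap I'\neq\emptyset$. The endpoints of this interval are positions of vertices of $P\cup P'$. Let $y$ be a heaviest vertex of $P\cup P'$ with position in $I\cap I'$. By symmetry we may assume that $y\in P$ and, after a reflection, that $y$ lies to the left of $v$. The leftmost vertex $q$ of $P'$ lies to the left of $y$. Hence a shortest path from $v$ to $q$ contains a step from a vertex $z$ on the right of $y$ to a vertex $z'$ on the left of $y$.

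As $d(v,z)\le k'-1$, the vertex $y$ is not adjacent to $z$. By Fact~\ref{fact:between} we have $w_{z'}>w_y$. The choice of $y$ now forces $z'$ to lie to the left of $I$.

If also $w_z>w_y$, then $z$ lies to the right of $I$ for the same reason. In that case $I\subset I'$, so $y$ is a heaviest vertex of $P$, and $A_k(u)=w_y<w_z\le A_{k'-1}(v)$. This contradicts \eqref{eq:balance}.

Therefore $w_z\le w_y$, and $y$ is adjacent to $z'$ by Fact~\ref{fact:between}. It follows that $d(v,z')=k'$, so $z'$ is the last vertex $q$ of the path. Thus $q$ is on the front of $P'$, lies outside $I$, and has a neighbour in $P$. Fact~\ref{fact:outside} completes the proof.
\end{proof}

We also need to know how a landmark is attached to the previous ball.

\begin{lemma}\label{lem:parent}
Every landmark $p$ of $u$ of order $k\ge1$ is adjacent to a landmark $p'$ of $u$ of order $k-1$ such that:
\begin{enumerate}[(i)]
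\item some endpoint $e$ of the span of $B_{k-1}(u)$ satisfies $|x_p-e|\le2w_pw_{p'}$;
\item there is an interval $J$ of length $w_pw_{p'}/2$, with $x_p$ as an endpoint, such that $J\times[2w_p,W)$ contains no vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry assume that $p$ is on the right front of $B_k(u)$. Every neighbour of $p$ in $B_{k-1}(u)$ is at distance exactly $k-1$ from $u$.

If $p$ lies outside the span of $B_{k-1}(u)$, take $p'$ from Fact~\ref{fact:outside}. The endpoint of the span nearer to $p$ lies between $x_p$ and $x_{p'}$, so (i) follows from \eqref{eq:phi1}.

Suppose that $p$ lies inside the span. The vertices of $B_{k-1}(u)$ to the right of $p$ are lighter than $p$. So if an edge within $B_{k-1}(u)$ has its ends on opposite sides of $p$, its left end is adjacent to $p$ by Fact~\ref{fact:between}, and is therefore at distance $k-1$ from $u$. If $u$ were to the left of $p$, a shortest path from $u$ to the rightmost vertex of $B_{k-1}(u)$ would contain such an edge whose left end is at distance at most $k-2$. Hence $u$ is to the right of $p$. A shortest path from $u$ to the leftmost vertex $p'$ of $B_{k-1}(u)$ then contains such an edge, and its left end must be $p'$ itself. So $p'$ is a landmark of order $k-1$ adjacent to $p$, and (i) holds with $e=x_{p'}$.

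For (ii), take $J=[x_p,x_p+w_pw_{p'}/2]$. By \eqref{eq:phi2}, a vertex $z\in J\times[2w_p,W)$ would satisfy
\[
|x_z-x_{p'}|\le\phi(w_p,w_{p'})+w_pw_{p'}/2\le\phi(w_z,w_{p'}).
\]
It would thus be a vertex of $B_k(u)$ that is heavier than $p$ and to its right, which is impossible.
\end{proof}

We return to $G$. For a vertex $u$ of $G$, the numbers $A_k(u)$ do not depend on the choice of a lift. Neither does the projection to $G$ of the set of landmarks of order $k$, which we denote by $\Lm_k(u)$. Every $p\in\Lm_k(u)$ has $d_G(u,p)\le k$.

\begin{definition}
An order $k$ is \emph{admissible} for $u$ if $0\le k\le D$ and $A_{k-1}(u)<\sqrt Q$. The set $\Lm(u)$ is the union of the sets $\Lm_k(u)$ over all admissible $k$.
\end{definition}

\begin{corollary}\label{cor:formula}
Let $u\ne v$ lie in the same component of $G$. There are orders $k$ and $k'$, admissible for $u$ and $v$ respectively, such that $k+k'+1=d_G(u,v)$ and an edge of $G$ joins $\Lm_k(u)$ to $\Lm_{k'}(v)$.
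\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:meet} to lifts at distance $d_G(u,v)\le D$. The two landmarks project to distinct vertices, because $d_G(u,v)>k+k'$. If $A_{k-1}(u)\ge\sqrt Q$, then $A_{k'}(v)\ge\sqrt Q$ by \eqref{eq:balance}. The vertices of weight at least $\sqrt Q$ form a clique in $G$, so this would give $d_G(u,v)\le k+k'$. Hence $k$ is admissible, and so is $k'$ by symmetry.
\end{proof}

Every term of the minimum in Theorem~\ref{thm:landmarks} is at least $d_G(u,v)$, and Corollary~\ref{cor:formula} provides a term equal to it whenever it is finite. This proves the formula.

\section{Proof of Theorem~\ref{thm:landmarks}: the number of landmarks}\label{sec:count}

Put
\[
\eps=(1-\beta)/4,\qquad \Lambda=\ell^{2/\eps}.
\]
An admissible order $k$ is \emph{early} for $u$ if $A_{k-1}(u)\le\Lambda$, and \emph{late} otherwise. In $\Gt$, if $k\le D$ and $A_{k-1}(u)\le A$, then \eqref{eq:phi1} gives
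\begin{equation}\label{eq:spread}
|x_y-x_u|\le2DA^2+2Aw_y\qquad\text{for all } y\in B_k(u),
\end{equation}
and the second term can be dropped when $y\in B_{k-1}(u)$. In particular,
\begin{equation}\label{eq:earlyspread}
|x_y-x_u|\le\Lambda^3w_y\qquad\text{if $k$ is early and } y\in B_k(u).
\end{equation}

At late orders the weights explode, and the whole front explodes with them.

\begin{lemma}\label{lem:late}
Let $k$ be late for $u$. Put $A=A_{k-1}(u)$ and $h=h(A,4C_1\ell)$. Then
\begin{enumerate}[(i)]
\item $A_k(u)\ge h\ge A^{1+\eps}\ge\ell^2A$;
\item every landmark of $u$ of order $k$ has weight greater than $h/16$;
\item every $y\in B_k(u)$ with $w_y>h/16$ satisfies $|x_y-x_u|\le3Aw_y$.
\end{enumerate}
Consequently $u$ has $O(\log\ell)$ late orders, and $|\Lm_k(u)|=O(\ell)$ for each of them.
\end{lemma}

\begin{proof}
We have $\Lambda<A<\sqrt Q$, and so $A^\eps\ge\ell^2$. Since $1-\beta(1+\eps)\ge3\eps$ and $(1+\eps)(1+\beta)<2$, both terms in \eqref{eq:h} are at least $A^{1+\eps}$. Thus $h\ge A^{1+\eps}\ge\ell^2A$, whence $DA^2=o(Ah)$. Now (iii) follows from \eqref{eq:spread}.

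Let $z\in B_{k-1}(u)$ have weight $A$. The set
\[
[x_z+Ah/4,\ x_z+Ah/2]\times[h,2h)
\]
projects onto a box whose arc has length $\min\{Ah/4,L\}\ge C_1\ell h^{1+\beta}$. By Lemma~\ref{lem:typical}(b), this set contains a vertex $z'$ of $\Gt$. By \eqref{eq:phi1}, $z'$ is adjacent to $z$. So $z'\in B_k(u)$, which gives (i).

If $p\in B_k(u)$ has $w_p\le h/16$, then \eqref{eq:spread} gives $x_p-x_z\le4DA^2+Ah/8<Ah/4$. So $p$ is lighter than $z'$ and to its left, and is not on the right front. By symmetry it is not on the left front either. This proves (ii).

By (i), $\log A_k(u)$ grows by a factor of at least $1+\eps$ at each late order. So there are $O(\log\ell)$ late orders. By (ii) and (iii), $\Lm_k(u)\subset T(x_u,3A,h/16)$, which contains $O(\ell)$ vertices by Lemma~\ref{lem:typical}(c).
\end{proof}

There may be as many as $D+1$ early orders, so we count their landmarks all at once.

\begin{lemma}\label{lem:early}
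A.a.s., for every vertex $u$, the union of the sets $\Lm_k(u)$ over the early orders $k$ has size $O(\ell\log^2\ell)$.
\end{lemma}

\begin{proof}
Put $H=\Lambda^{3/\beta}$ and $\sigma=C_2\log\ell$, where $C_2$ is a large constant. For each power of two $h$ with $1\le h<H$, cut $\T$ into equal arcs of length between $\sigma h^{1+\beta}/8$ and $\sigma h^{1+\beta}/4$. We call these the arcs of \emph{level} $h$. Such an arc $I$ is \emph{void} if $I\times[4h,8h)$ contains no vertex.

\begin{claim}\label{clm:void}
A.a.s., for every $x\in\Gamma$, at most $4\ell$ void arcs come within distance $H^3$ of $x$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:void}]
Over all levels, at most $H^4$ arcs come this close to $x$. Their boxes are disjoint and have measure at least $c\sigma$ each. So in $\Pnan$ the probability that at least $j$ of them are void is at most $(H^4e^{-c\sigma})^j$. This is at most $e^{-j}$ if $C_2$ is large enough. Take $j=\lceil4\ell\rceil$ and sum over $x$.
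\end{proof}

\begin{claim}\label{clm:union}
A.a.s.\ the following holds for every $x\in\Gamma$ and every set $E\subset\Gamma$ of at most $2D+8\ell$ points within distance $H^3$ of $x$. The set $\bigcup_{e\in E}Z(e,3\sigma)$ contains $O(\ell\log^2\ell)$ vertices of weight less than $H$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:union}]
There are $\exp(O(\ell\log\ell))$ choices for $x$ and $E$. By \eqref{eq:measures}, each choice gives a region of measure $O(\ell\sigma\log H)=O(\ell\log^2\ell)$. Apply Lemma~\ref{lem:poisson}(i).
\end{proof}

Let $p$ be a landmark of $u$ of early order $k\ge1$. If $w_p\ge H$, then $p\in Z(x_u,1)$ by \eqref{eq:earlyspread}, and this set contains $O(\ell)$ vertices. So assume that $w_p<H$, in which case $|x_p-x_u|\le H^2$. Take $p'$ and $J$ from Lemma~\ref{lem:parent}. There are two cases.

\begin{enumerate}
\item Suppose that $w_{p'}\le\sigma w_p^\beta$. By Lemma~\ref{lem:parent}(i), $p\in Z(e,2\sigma)$ for an endpoint $e$ of the span of $B_{k-1}(u)$.

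\item Suppose that $w_{p'}>\sigma w_p^\beta$. Let $h$ be the power of two with $h\le w_p<2h$. Then $|J|\ge\sigma h^{1+\beta}/2$. So $J$ contains an arc of level $h$ that has an endpoint $e$ within distance $\sigma h^{1+\beta}/4$ of $x_p$. This arc is void by Lemma~\ref{lem:parent}(ii), and again $p\in Z(e,2\sigma)$.
\end{enumerate}

In both cases $e$ is within distance $O(H^2)$ of $x_u$. As $k$ and $p$ vary, the first case produces at most $2D$ points $e$. By Claim~\ref{clm:void}, the second produces at most $8\ell$. Moving $x_u$ and all these points to the nearest points of $\Gamma$, we can apply Claim~\ref{clm:union}.
\end{proof}

Lemmas~\ref{lem:late} and~\ref{lem:early} give $|\Lm(u)|=O(\ell\log^2\ell)$ for all $u$. This completes the proof of Theorem~\ref{thm:landmarks}. We record a consequence for the next section.

\begin{corollary}\label{cor:close}
Let $k$ be admissible for $u$, and let $p\in\Lm_k(u)$. If $d_G(u,y)\le k$ and $w_y\ge w_p$, then $\|y-u\|\le\Lambda^3w_p^\beta w_y$. In particular, $\Lm(u)\subset Z(x_u,\Lambda^3)$.
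\end{corollary}

\begin{proof}
For early $k$ this follows from \eqref{eq:earlyspread}. For late $k$, use the notation of Lemma~\ref{lem:late}, so that $w_y\ge w_p>h/16$. By \eqref{eq:h}, either $A=4C_1\ell h^\beta$ or $L=4C_1\ell h^{1+\beta}$. Hence $\|y-u\|\le\min\{3Aw_y,L\}=O(\ell w_p^\beta w_y)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:addresses}}\label{sec:addresses}

Writing out the coordinates of every landmark would cost $\ell^{2+o(1)}$ bits. Instead we record most landmarks coarsely, and record a landmark more precisely only if it is nearly the heaviest vertex of its ball. Rounding hides a few edges. We recover these by letting one side list both ends of the edge.

Let $s_0=\lceil32\log_2\Lambda\rceil$. The \emph{scales} are the numbers $s_0,2s_0,4s_0,\dots$, up to the first one with $2^s\ge Q$. There are $O(\log\ell)$ scales, and each satisfies $s\le2\log_2Q$.

Fix a scale $s$ and let $\delta=2^{-6s}$. For each power of two $h$ with $1\le h<W$, cut $[h,2h)$ into $1/\delta$ equal intervals, and cut $\T$ into $\lceil L/(\delta h^{1+\beta})\rceil$ equal arcs. The resulting boxes partition $\mathcal S$, and we call them \emph{$s$-cells}. Each has measure at most $1/4$, so it contains $O(\ell)$ vertices by Lemma~\ref{lem:typical}(d).

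The \emph{$s$-name} of a vertex consists of $s$, its $s$-cell, and its rank by weight among the vertices of that cell. Distinct vertices have distinct $s$-names. Two $s$-cells are \emph{linked} if every point of one is within hyperbolic distance $R$ of every point of the other. This relation does not depend on the graph.

\begin{definition}
Let $q\in\mathcal S$. A point $z\in\mathcal S$ is \emph{$s$-fragile for $q$} if
\[
w_z>w_q,\qquad 2^{-s}\le w_q/w_z^\beta\le2^s,\qquad \|z-q\|\le\phi(w_z,w_q),
\]
and the $s$-cells of $z$ and $q$ are not linked.
\end{definition}

\begin{lemma}\label{lem:fragile}
A.a.s., for every scale $s$ and every vertex $u$, only $O(\ell/s)$ vertices are $s$-fragile for some $q\in\Lm(u)$.
\end{lemma}

\begin{proof}
We first bound the measure of the set of points $z$ that are $s$-fragile for a fixed point $q$. Move $z$ and $q$ within their cells. By \eqref{eq:phi3}, this decreases $\phi(w_z,w_q)$ by at most $C2^{-3s}w_zw_q$. It increases $\|z-q\|$ by at most $2\delta w_z^{1+\beta}\le2^{1-5s}w_zw_q$. As the cells are not linked,
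\[
0\le\phi(w_z,w_q)-\|z-q\|\le C2^{-3s}w_zw_q .
\]
By \eqref{eq:density}, the set of such $z$ has measure at most
\begin{equation}\label{eq:fragile}
C2^{-3s}w_q\int_{(2^{-s}w_q)^{1/\beta}}^{\infty}w^{-1-\beta}\,dw\le C2^{-2s}.
\end{equation}

By Corollary~\ref{cor:close}, $\Lm(u)\subset Z(x,2\Lambda^3)$ for the point $x\in\Gamma$ nearest to $x_u$. Fix $x\in\Gamma$ and $s$, write $Z=Z(x,2\Lambda^3)$, and work in $\Pnan$. By Lemma~\ref{lem:poisson}, $Z$ contains at most $\Lambda^4$ vertices, except with probability $3N^{-4}$. Let $j=\lceil6\ell/s\rceil$. Let $\mathcal E$ be the event that $Z$ contains at most $\Lambda^4$ vertices and that at least $8j$ vertices are $s$-fragile for some vertex of $Z$.

Colour the vertices red or blue by independent fair coins. Let $\mathcal E'$ be the event that $Z$ contains at most $\Lambda^4$ blue vertices and that at least $j$ red vertices are $s$-fragile for some blue vertex of $Z$.

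Given a configuration in $\mathcal E$, choose $8j$ fragile vertices $z$, each with a vertex $q\in Z$ for which it is fragile. Each chosen $z$ is red with $q$ blue with probability $1/4$. The number of these successes has mean $2j$ and is at most $8j$, so it is at least $j$ with probability at least $1/7$. Hence $\P(\mathcal E)\le7\,\P(\mathcal E')$.

The two colour classes are independent Poisson processes. Condition on a blue class with at most $\Lambda^4$ vertices in $Z$. By \eqref{eq:fragile}, the points that are $s$-fragile for one of these vertices form a set of measure at most $C\Lambda^42^{-2s}\le2^{-s}$. Therefore $\P(\mathcal E')\le2^{-sj}\le N^{-4}$. A union bound over $x$ and $s$ completes the proof.
\end{proof}

For each vertex $u$ and each scale $s$ we now define a list $M_s(u)$ of vertices. It contains
\begin{enumerate}[(M1)]
\item if $s=s_0$: all of $\Lm(u)$, and all vertices of $Z(x_u,1)$ in the component of $u$;
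\item if $s>s_0$: all $p\in\Lm_k(u)$ with $w_p\ge(1-2^{-s/4})A_k(u)$, for every admissible $k$ with $A_k(u)>\Lambda$;
\item for every $s$: all vertices that are $s$-fragile for some $q\in\Lm(u)$.
\end{enumerate}
All listed vertices lie in the component of $u$. The address $\ad(u)$ has one \emph{entry} for each scale $s$ and each $z\in M_s(u)$. The entry consists of the $s$-name of $z$ and the number $d_G(u,z)$.

\begin{lemma}\label{lem:length}
A.a.s.\ every address can be written with $O(\ell\log^3\ell)$ bits.
\end{lemma}

\begin{proof}
Every $z\in M_s(u)$ satisfies
\begin{equation}\label{eq:offset}
\|z-u\|\le2^{2s}w_z^{1+\beta}.
\end{equation}
For (M1) and (M2) this follows from Corollary~\ref{cor:close}. For (M3) we have $\|z-u\|\le2w_zw_q+\Lambda^3w_q^{1+\beta}\le(2^{s+1}+\Lambda^3)w_z^{1+\beta}$.

Begin the address with the point $x\in\Gamma$ nearest to $x_u$, which takes $O(\ell)$ bits. To specify the $s$-cell of $z$, give the power of two $h$, the interval of weights, and the offset of its arc from the arc containing $x$. By \eqref{eq:offset} there are $2^{O(s)}$ possible offsets. The scale, the power $h$, the rank and the distance take $O(\log\ell)=O(s)$ bits. So an entry at scale $s$ takes $O(s)$ bits, and a self-delimiting code changes this only by a constant factor.

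By Theorem~\ref{thm:landmarks} and Lemma~\ref{lem:typical}(c), (M1) gives $O(\ell\log^2\ell)$ entries, which take $O(\ell\log^3\ell)$ bits. By Lemma~\ref{lem:fragile}, (M3) takes $O(\ell)$ bits per scale.

Finally consider (M2). At most one early order has $A_k(u)>\Lambda$, so $O(\log\ell)$ orders are involved. Fix one of them and put $A=A_k(u)$. By Corollary~\ref{cor:close}, its entries at scale $s$ lie in a box with an arc of length at most $2\Lambda^3A^{1+\beta}$ and with weights in $[(1-2^{-s/4})A,A]$. This box has measure at most $C\Lambda^32^{-s/4}\le2^{-s/8}$. By Lemma~\ref{lem:typical}(d) it contains $O(\ell/s)$ vertices. So each order takes $O(\ell)$ bits per scale, and (M2) takes $O(\ell\log^2\ell)$ bits in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:addresses}]
The function $f_N$ considers all pairs of entries at a common scale, one from each address. Let $d_1$ and $d_2$ be the distances stored in such a pair. If the two names are equal, the pair offers the value $d_1+d_2$. If the two cells are linked, it offers the value $d_1+d_2+1$. The function returns the smallest value offered, or $\infty$ if there is none.

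Equal names belong to the same vertex, and vertices in linked cells are equal or adjacent. So every offered value is at least $d_G(u,v)$. It remains to show that $d_G(u,v)$ is offered when it is finite. For $u=v$ this holds because $u\in\Lm(u)$.

Let $u\ne v$, and take $k,k'$ from Corollary~\ref{cor:formula}. Among the edges $pq$ with $p\in\Lm_k(u)$ and $q\in\Lm_{k'}(v)$, choose one that maximises $w_pw_q$.

\begin{claim}\label{clm:neartop}
We have
\[
1-\frac{w_p}{A_k(u)}\le4\Lambda^3\,\frac{w_p^\beta}{w_q}
\qquad\text{and}\qquad
1-\frac{w_q}{A_{k'}(v)}\le4\Lambda^3\,\frac{w_q^\beta}{w_p}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:neartop}]
By symmetry it suffices to prove the first inequality. Let $z$ be the heaviest vertex of $G$ within distance $k$ of $u$, and assume that $z\ne p$. Note that $z\ne q$, since $d_G(u,q)=k+1$.

Some lift of $z$ lies on the front of $B_k(u)$. So either $z\in\Lm_k(u)$ or $d_G(u,z)<k$. In the first case $z$ is not adjacent to $q$, by the choice of $pq$. In the second case it is not adjacent to $q$ because $d_G(u,q)=k+1$. By \eqref{eq:phi2} and Corollary~\ref{cor:close},
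\begin{align*}
\tfrac12(w_z-w_p)w_q&\le\phi(w_z,w_q)-\phi(w_p,w_q)\le\|z-q\|-\|p-q\|\\
&\le\|z-u\|+\|p-u\|\le2\Lambda^3w_p^\beta w_z .
\end{align*}
As $w_z=A_k(u)$, the claim follows.
\end{proof}

Exchanging $u$ and $v$ if necessary, assume that $w_p>w_q$. Put $\eta=w_q/w_p^\beta$.

Suppose first that $\eta<2^{-s_0}$. Then
\[
\|p-v\|\le2w_pw_q+\Lambda^3w_q^{1+\beta}\le3\Lambda^3\eta\,w_p^{1+\beta}\le w_p^{1+\beta}.
\]
By (M1), $p$ lies in both $M_{s_0}(u)$ and $M_{s_0}(v)$. Its two entries offer $d_G(u,p)+d_G(p,v)=d_G(u,v)$.

Otherwise, let $s$ be the smallest scale with $\eta\le2^s$. It exists because $\eta\le Q$. We check that $p\in M_s(u)$ and $q\in M_s(v)$. For $s=s_0$ this is (M1). For $s>s_0$ we have $w_p/w_q^\beta\ge\eta>2^{s/2}$. So both bounds in Claim~\ref{clm:neartop} are at most $4\Lambda^32^{-s/2}\le2^{-s/4}$. Moreover $w_p>w_q\ge\eta>\Lambda$, and so (M2) applies.

If the $s$-cells of $p$ and $q$ are linked, their entries offer $k+k'+1=d_G(u,v)$. If they are not, then $p$ is $s$-fragile for $q$, because $2^{-s}\le\eta\le2^s$. In that case $p\in M_s(v)$ by (M3), and the two entries for $p$ offer $d_G(u,v)$. Together with Lemma~\ref{lem:length}, this proves the theorem.
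\end{proof}

\section{Proof of Theorem~\ref{thm:search}}

Take $K=\lceil\Lambda^2\rceil$, that is, $\kappa=4/\eps$. We will use the following consequence of Lemma~\ref{lem:typical}(e):
\begin{equation}\label{eq:degrees}
\text{if } w_y\ge\Lambda \text{ and } \deg z\ge\deg y, \text{ then } w_z\ge cw_y .
\end{equation}

\begin{lemma}\label{lem:preferred}
If $k$ is admissible for $u$, then every $p\in\Lm_k(u)$ is reached from $u$ by a preferred path of length at most $k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. If $k\ge1$ is admissible, then so is $k-1$. By Lemma~\ref{lem:parent}, $p$ is equal or adjacent to some $p'\in\Lm_{k-1}(u)$. It suffices to show that in the latter case $p$ is a preferred neighbour of $p'$.

If $k$ is early, then $w_{p'}\le\Lambda$. So $p'$ has $O(\Lambda)$ neighbours, and all of them are preferred.

If $k$ is late, let $A$ and $h$ be as in Lemma~\ref{lem:late}. Then $w_{p'}\le A$ and $w_p>h/16\ge\Lambda$. By \eqref{eq:degrees}, every neighbour of $p'$ of degree at least $\deg p$ lies in $T(x_{p'},2A,ch)$. This set contains $O(\ell)$ vertices, which is fewer than $K$.
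\end{proof}

\begin{lemma}\label{lem:reach}
Let $Y=K^{3/(1-\beta)}$. If $z$ is reached from $u$ by a preferred path of length $j$, then
\[
\|z-u\|\le2jY\max\{w_z,Y\}^{1+\beta}.
\]
\end{lemma}

\begin{proof}
We use induction on $j$. Let $j\ge1$, and let $y$ precede $z$ on the path. If $w_y<Y$, then $\max\{w_y,Y\}\le\max\{w_z,Y\}$ and $\|z-y\|\le2Yw_z$, so the bound follows.

Suppose that $w_y\ge Y$. Put $h=h(w_y,K^2)$, so that $h\ge K$. Consider the box with weights in $[h,2h)$ over an arc of length $\min\{w_yh/2,L\}$ starting at $x_y$. By Lemma~\ref{lem:typical}(b) it contains at least $cK^2>K+1$ vertices. All of them, except possibly $y$ itself, are neighbours of $y$. Since $z$ is preferred, its degree is at least that of one of them. By \eqref{eq:degrees}, $w_z\ge ch$.

By \eqref{eq:h}, either $L=K^2h^{1+\beta}$ or $w_y=K^2h^\beta$. In the first case $\|z-u\|\le L\le CK^2w_z^{1+\beta}\le Yw_z^{1+\beta}$. In the second case
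\[
w_z^\beta\ge cw_y/K^2\ge cKw_y^\beta,
\]
so $w_z\ge w_y$ and $\|z-y\|\le2w_yw_z\le CK^2w_z^{1+\beta}\le Yw_z^{1+\beta}$. The bound follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Part (i) follows from Corollary~\ref{cor:formula} and Lemma~\ref{lem:preferred}. By Lemma~\ref{lem:reach}, the vertices counted in (ii) lie in $Z(x_u,2\ell^2Y^3)$. This set contains $O(\ell^3Y^3)$ vertices, which proves (ii).

For the algorithm, sort each adjacency list by degree and then by the index of the vertex. Radix sort does this in time linear in the size of the graph. The preferred neighbours then form an initial segment of each list, and adjacency can be tested by binary search.

Given $u\ne v$, run a breadth-first search from each of them, following only preferred neighbours, to depth $\lfloor\ell^2\rfloor\ge D$. Test every vertex found from $u$ for adjacency with every vertex found from $v$. Return a shortest of the resulting walks, or report that there is none. The answer is correct by (i), and the running time is $\ell^{O(1)}$ by (ii).
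\end{proof}

\section{Proof of Proposition~\ref{prop:CL}}\label{sec:CL}

Since $\alpha>1/2$, the sum of the weights in $\mathrm{CL}(N;\alpha)$ has order $N$. Let $m=\lceil C_3N^{1-\alpha}\rceil$. If $C_3$ is large enough, there is $c_0>0$ such that all edge probabilities within $U=\{m+1,\dots,2m\}$ lie in $[c_0,1/2]$. Hence any given graph on $U$ is the induced subgraph with probability at most $(1-c_0)^{m(m-1)/2}$.

Suppose that $f_N$ computes all distances from strings of at most $b$ bits. Then the strings of the vertices in $U$ determine the subgraph induced on $U$. So this subgraph belongs to a family of at most $2^{(b+1)m}$ graphs that depends only on $f_N$. The probability of this event is at most
\[
2^{(b+1)m}(1-c_0)^{m(m-1)/2},
\]
which tends to 0 if $b\le cN^{1-\alpha}$ and $c$ is small enough. \qed

\begin{thebibliography}{99}

\bibitem{ABF} M.~A. Abdullah, M.~Bode and N.~Fountoulakis. Typical distances in a geometric model for complex networks. arXiv:1506.07811, 2015.

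\bibitem{Adamic} L.~A. Adamic, R.~M. Lukose, A.~R. Puniyani and B.~A. Huberman. Search in power-law networks. \emph{Phys. Rev. E} 64, 046135, 2001.

\bibitem{ABT} B.~Aronov, M.~de Berg and L.~Theocharous. A clique-based separator for intersection graphs of geodesic disks in $\mathbb R^2$. In \emph{Proc. SoCG}, 2024.

\bibitem{BFF} T.~Bl\"asius, C.~Freiberger, T.~Friedrich, M.~Katzmann, F.~Montenegro-Retana and M.~Thieffry. Efficient shortest paths in scale-free networks with underlying hyperbolic geometry. \emph{ACM Trans. Algorithms} 18, 2022.

\bibitem{BFKS} T.~Bl\"asius, T.~Friedrich, M.~Katzmann and D.~Stephan. Strongly hyperbolic unit disk graphs. In \emph{Proc. STACS}, 2023. arXiv:2107.05518.

\bibitem{BHKWW} T.~Bl\"asius, J.-P. von der Heydt, S.~Kisfaludi-Bak, M.~Wilhelm and G.~van Wordragen. Structure and independence in hyperbolic uniform disk graphs. In \emph{Proc. SoCG}, 2025.

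\bibitem{BFM} M.~Bode, N.~Fountoulakis and T.~M\"uller. On the largest component of a hyperbolic model of complex networks. \emph{Electron. J. Combin.} 22(3), P3.24, 2015.

\bibitem{BPK} M.~Bogu\~n\'a, F.~Papadopoulos and D.~Krioukov. Sustaining the Internet with hyperbolic mapping. \emph{Nature Communications} 1, 62, 2010.

\bibitem{BKLMM} K.~Bringmann, R.~Keusch, J.~Lengler, Y.~Maus and A.~Molla. Greedy routing and the algorithmic small-world phenomenon. In \emph{Proc. PODC}, 2017. arXiv:1612.05539.

\bibitem{Cerf} S.~Cerf, B.~Dayan, U.~De Ambroggio, M.~Kaufmann, J.~Lengler and U.~Schaller. Balanced bidirectional breadth-first search on scale-free networks. arXiv:2410.22186, 2024.

\bibitem{ChungLu} F.~Chung and L.~Lu. The average distances in random graphs with given expected degrees. \emph{Proc. Natl. Acad. Sci. USA} 99, 15879--15882, 2002.

\bibitem{CHKZ} E.~Cohen, E.~Halperin, H.~Kaplan and U.~Zwick. Reachability and distance queries via 2-hop labels. \emph{SIAM J. Comput.} 32, 1338--1355, 2003.

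\bibitem{FM} N.~Fountoulakis and T.~M\"uller. Law of large numbers for the largest component in a hyperbolic model of complex networks. \emph{Ann. Appl. Probab.} 28, 607--650, 2018.

\bibitem{GP} C.~Gavoille and C.~Paul. Optimal distance labeling for interval graphs and related graph families. \emph{SIAM J. Discrete Math.} 22, 1239--1258, 2008.

\bibitem{GPPR} C.~Gavoille, D.~Peleg, S.~P\'erennes and R.~Raz. Distance labeling in graphs. \emph{J. Algorithms} 53, 85--112, 2004.

\bibitem{GPP} L.~Gugelmann, K.~Panagiotou and U.~Peter. Random hyperbolic graphs: degree sequence and clustering. In \emph{Proc. ICALP}, 573--585, 2012.

\bibitem{Kleinberg} J.~Kleinberg. The small-world phenomenon: an algorithmic perspective. In \emph{Proc. STOC}, 163--170, 2000.

\bibitem{Krioukov} D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat and M.~Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E} 82, 036106, 2010.

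\bibitem{Mao} J.~Mao. A simple and practical $o(\sqrt n)$-time algorithm for shortest paths in power law graphs. arXiv:2608.19538, 2026.

\bibitem{Milgram} S.~Milgram. The small-world problem. \emph{Psychology Today} 1, 61--67, 1967.

\bibitem{MS} T.~M\"uller and M.~Staps. The diameter of KPKVB random graphs. \emph{Adv. Appl. Probab.} 51, 358--377, 2019.

\end{thebibliography}

\end{document}
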